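# Facets of the length polyhedron of an interval order: characterization, unimodular triangulation and output-polynomial enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kézdy and Lehel proved that every redundant cycle inequality of the length polyhedron of an interval order is a nonnegative integer combination of smaller ones. They deduced that the Schrijver system can be computed in polynomial time if the key graph has polynomially many cycles. We strengthen both statements. For an order with $n$ elements, the cone of facet normals has a regular unimodular triangulation that uses only facet normals. Hence at most $n$ linearly independent facets suffice in every integer decomposition, which is optimal. We also characterize the facets combinatorially and recognize them in linear time, answering a question of Kézdy and Lehel. Finally, for every interval order we list the Schrijver system in time $O(N^2n^3)$, where $N$ is its size.

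## 1. Introduction

Let $P=(X,\prec)$ be an interval order with $n\ge1$ elements. A *representation* of $P$ assigns intervals $[\ell_x,r_x]$ to the elements so that $x\prec y$ if and only if $r_x<\ell_y$. The *length polyhedron* $Q_P\subseteq\mathbb R^X$ is the convex hull of the vectors $\rho=(r_x-\ell_x)_{x\in X}$ over all representations with integer endpoints.

By Greenough's theorem ([8]; see [1, §2]), $P$ has a *canonical representation* $[a_x,b_x]$ with endpoints in $\{1,\dots,m\}$, in which each of $1,\dots,m$ is both a left and a right endpoint. Thus $m\le n$. Put $\rho^*_x=b_x-a_x$. Our algorithms take this representation as input, and running times count unit-cost operations.

### 1.1 Previous results

Biró, Kézdy and Lehel [1] showed that $Q_P=\rho^*+K$ for a pointed cone $K$, and described $Q_P$ by the *key graph*. This digraph on $X$ has a blue arc $x\to y$ when $b_x+1=a_y$, and a red arc $x\to y$ when $a_x=b_y$. Each directed cycle gives a *cycle inequality*

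$$\gamma+\sum_{x\in A}\rho_x\le\sum_{x\in B}\rho_x. \tag{1}$$

Here $\gamma$ counts the blue arcs of the cycle, $A$ is the set of vertices between two blue arcs, and $B$ is the set of vertices between two red arcs. The cycle inequalities are tight at $\rho^*$ and define $Q_P$. One is *smaller* than another if its triple $(\gamma,-|A|,|B|)$ is lexicographically smaller.

The strongest previous result on this system that I know of is the following.

**Theorem (Kézdy and Lehel [11]).** *The cycle inequalities form a totally dual integral (TDI) system. Every redundant cycle inequality is a nonnegative integer combination of smaller cycle inequalities.*

So the *Schrijver system* of $Q_P$, its unique minimal integral TDI system, consists of the facet inequalities. Equivalently, the primitive facet normals form the Hilbert basis of the dual cone

$$K^*=\{c\in\mathbb R^X: c\cdot d\ge0\text{ for all }d\in K\}.$$

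This leaves three problems.

* **Recognition.** In [11], redundancy is tested by a linear program over all smaller irredundant inequalities, of which there may be exponentially many. The authors ask for a test that is polynomial in $n$.
* **Number of summands.** No bound is given in [11]. Sebő's general theorem on Hilbert bases [12] gives $2n-2$ for $n\ge2$. The bound $n$ fails for general cones [3]. Gijswijt and Regts [7] proved an integer Carathéodory theorem for projections of totally unimodular polyhedra, but their summands need not lie on extreme rays.
* **Enumeration.** The algorithm of [11] first lists all cycles of the key graph. This can take exponential time even when there are only $n$ facets (Section 6).

The later paper [2] studies the Hilbert basis of the primal cone $K$, which is a different object.

### 1.2 New results

For $x\in X$ put $L(x)=2a_x-1$ and $R(x)=2b_x$. Let $D$ be the directed multigraph on the nodes $0,1,\dots,2m$ with the following arcs:

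* the *steps* $s_k=(k-1,k)$, for $1\le k\le 2m$;
* for each $x\in X$, two *jumps*, called *mates* of each other:
$$x^+=(R(x)-1,\;L(x)),\qquad x^-=(L(x)-1,\;R(x)).$$

There are at most $4n$ arcs. The jump $x^+$ is a loop if $a_x=b_x$. Paths and cycles are always directed and simple, loops count as cycles, and length means number of arcs.

The two *conflicts of $x$* are the pairs

$$\{s_{L(x)},s_{R(x)}\}\quad\text{and}\quad\{x^+,x^-\}.$$

A path or cycle is *clean* if it contains no conflict. For a cycle $C$ with arc incidence vector $\chi_C$, define $g(C)\in\{0,\pm1\}^X$ by

$$g(C)_x=\chi_C(x^+)-\chi_C(x^-).$$

**Theorem A (facets).** *Sending $C$ to the inequality $g(C)\cdot\rho\ge g(C)\cdot\rho^*$ is a bijection from the clean cycles of $D$ to the facets of $Q_P$. Whether a given cycle inequality is irredundant can be decided in time $O(n)$.*

We call the vectors $g(C)$, for clean $C$, the *facet normals*.

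**Theorem B (unimodular triangulation).** *The cone $K^*$ has a regular triangulation in which every maximal cone is generated by $n$ facet normals that form a basis of $\mathbb Z^X$.*

*In particular, every $c\in K^*\cap\mathbb Z^X$ is a nonnegative integer combination of at most $n$ linearly independent facet normals. Such a combination can be found with $O(n^3)$ arithmetic operations. The bound $n$ is optimal for every $P$.*

**Theorem C (enumeration).** *For every interval order, the $N$ inequalities of the Schrijver system can be listed in time $O(N^2n^3)$. The first $k$ of them are produced in time $O(k^2n^3)$.*

Theorem B implies the Kézdy–Lehel theorem in a sharper form (Corollary 6). Our proofs do not use their theorem.

## 2. A circulation model

Modelling interval representations by potentials in a digraph is a known technique; see Isaak [10]. Lemma 1 is a compact form of the description of $K$ by "fundamental extenders" in [1]. We prove it for completeness.

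**Lemma 1.** *We have $Q_P=\rho^*+K$, where $K$ is the set of $d\in\mathbb R^X$ for which there is a vector $t$ with*

$$t_0\le t_1\le\dots\le t_{2m},\qquad t_{R(x)-1}-t_{L(x)}\le d_x\le t_{R(x)}-t_{L(x)-1}\quad(x\in X). \tag{2}$$

*Both $K$ and $K^*$ are pointed and full-dimensional.*

*Proof.* Write integer endpoints as $\ell_x=a_x+u_x$ and $r_x=b_x+v_x$. Put the number $u_x$ in class $L(x)$ and the number $v_x$ in class $R(x)$. All the classes $1,\dots,2m$ are nonempty. We claim that the endpoints form a representation of $P$ exactly when

(M) for $k<k'$, every number in class $k$ is at most every number in class $k'$.

Suppose they form a representation. If $a_x=b_y$, then $\ell_x\le r_y$, so $u_x\le v_y$. If $b_x+1=a_y$, then $r_x+1\le\ell_y$, so $v_x\le u_y$. This proves (M) for consecutive classes. The general case follows because the classes are nonempty.

Conversely, assume (M). If $b_x<a_y$, then $R(x)<L(y)$, so $r_x<\ell_y$. If $a_y\le b_x$, which includes the case $x=y$, then $L(y)<R(x)$, so $\ell_y\le r_x$. This proves the claim.

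Condition (M) says that there are integers $t_0\le\dots\le t_{2m}$ such that class $k$ lies in $[t_{k-1},t_k]$ for each $k$. Hence the length vectors of integer representations are exactly the vectors $\rho^*+d$ with $(t,d)$ an integer solution of (2). The solutions of (2) form a rational cone, which is the convex hull of its integer points. Projecting gives $Q_P=\rho^*+K$.

The cone $K$ is pointed because (2) implies $d\ge0$. A strictly increasing $t$ shows that $K$ is full-dimensional. By duality, $K^*$ has both properties too. ∎

Let $X_k=\{x: k\in\{L(x),R(x)\}\}$. For $c\in\mathbb R^X$ and $1\le k\le 2m$, put

$$\sigma_k(c)=\sum_{x:\,L(x)<k<R(x)}c_x\;-\;\sum_{x\in X_k}\max(-c_x,0).$$

A *circulation* is a nonnegative function on the arcs of $D$ that satisfies flow conservation. A *lift* of $c$ is a circulation $f$ with $f(x^+)-f(x^-)=c_x$ for all $x$. For example, $\chi_C$ is a lift of $g(C)$.

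**Lemma 2.** *The lifts of $c$ are exactly the nonnegative functions of the form*

$$f(x^\pm)=\max(\pm c_x,0)+\mu_x,\qquad f(s_k)=\sigma_k(c)-\sum_{x\in X_k}\mu_x, \tag{3}$$

*with $\mu\in\mathbb R^X_{\ge0}$. Moreover, the following are equivalent: $c\in K^*$; $\sigma_k(c)\ge0$ for all $k$; $c$ has a lift.*

*Proof.* Flow conservation holds if and only if the net flow out of each set $\{0,\dots,k-1\}$ is zero, that is,

$$f(s_k)=\sum_{x:\,L(x)<k<R(x)}f(x^+)-\sum_{x:\,L(x)\le k\le R(x)}f(x^-).$$

Setting $\mu_x=\min(f(x^+),f(x^-))$ gives (3). In particular, a lift exists if and only if all $\sigma_k(c)\ge0$.

For fixed $t$, the minimum of $c\cdot d$ subject to (2) is attained by taking $d_x$ at its lower bound when $c_x\ge0$, and at its upper bound otherwise. This minimum equals $\sum_k\sigma_k(c)(t_k-t_{k-1})$. The differences $t_k-t_{k-1}$ are arbitrary nonnegative numbers. So $c\in K^*$ if and only if all $\sigma_k(c)\ge0$. ∎

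Write $f_c$ for the function (3) with $\mu=0$. It is a lift of $c$ whenever $c\in K^*$, and it is integral if $c$ is.

We use three properties of $D$, all immediate from its definition. The first plays the role of the diamond lemma of [11].

* **(D1)** If $\{e,e'\}$ is one conflict of $x$, then the other conflict of $x$ consists of an arc from the tail of $e$ to the head of $e'$ and an arc from the tail of $e'$ to the head of $e$.
* **(D2)** If $x\in X_k$, then each jump of $x$ leaves $k-1$ or enters $k$. Hence no cycle contains both $s_k$ and a jump of $x$.
* **(D3)** The only arc from $k-1$ to $k$ is $s_k$, because jumps join nodes of equal parity.

## 3. The facets

**Lemma 3.** *If a cycle $C$ is not clean, then $g(C)=g(C_1)+g(C_2)$ for two shorter cycles $C_1,C_2$.*

*Proof.* Suppose $C$ contains a conflict $\{e,e'\}$ of $x$. Deleting $e$ and $e'$ leaves two node-disjoint paths, each possibly a single node. By (D1), the arcs of the other conflict of $x$ close these paths into two cycles, whose lengths sum to $|C|$. Each conflict contributes zero to $g$, so the identity follows. ∎

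**Proof of Theorem A.** Every circulation is a nonnegative combination of cycles. By Lemmas 2 and 3, the vectors $g(C)$ with $C$ clean therefore generate $K^*$. So every extreme ray of $K^*$ contains one of them.

Conversely, let $C$ be clean and put $c=g(C)$. The cycle contains a jump and does not contain its mate, so $c\neq0$. Since $C$ contains no two mates, $\chi_C=f_c$. In particular, $\sigma_k(c)=\chi_C(s_k)$ for all $k$.

Since $C$ contains no conflict of steps, for each $x$ at least one of $\sigma_{L(x)}(c)$ and $\sigma_{R(x)}(c)$ is zero. This forces $\mu_x=0$ in (3). So $\chi_C$ is the only lift of $c$.

Now suppose $c=c'+c''$ with $c',c''\in K^*$. Then $f_{c'}+f_{c''}$ is a lift of $c$, so it equals $\chi_C$. A circulation supported on $C$ is a multiple of $\chi_C$. Hence $c'$ and $c''$ are multiples of $c$, and $c$ spans an extreme ray.

A ray contains at most one nonzero $\{0,\pm1\}$-vector, and $c$ determines $C$ through $\chi_C=f_c$. Thus the clean cycles correspond bijectively to the extreme rays of $K^*$, and hence to the facets of $Q_P=\rho^*+K$.

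To test (1), let $c=\chi_B-\chi_A$. The inequality defines a facet if and only if $f_c$ is the incidence vector of a single clean cycle. Prefix sums give all $\sigma_k(c)$ in time $O(n)$. Checking the at most $4n$ arcs and $2n$ conflicts also takes time $O(n)$. ∎

## 4. The unimodular triangulation

A standard way to prove that a pulling triangulation is unimodular is to show that each pulled generator has lattice distance one from the opposite facets; see [9]. We follow this idea. The main point is to pull the generators in order of cycle length.

For $c\in K^*$, let $F_c$ be the smallest face of $K^*$ containing $c$. A vector $g\in K^*$ lies in $F_c$ if and only if $c-\varepsilon g\in K^*$ for some $\varepsilon>0$. Let $D_c$ be the subgraph of $D$ formed by the arcs on which some lift of $c$ is positive.

**Lemma 4.** *Let $c\in K^*$.*

1. *A step $s_k$ is in $D_c$ if and only if $\sigma_k(c)>0$. A jump $e$ of $x$ is in $D_c$ if and only if $f_c(e)>0$ or both $s_{L(x)}$ and $s_{R(x)}$ are in $D_c$.*
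2. *A cycle $C$ lies in $D_c$ if and only if $g(C)\in F_c$.*
3. *If $c\ne0$, then $D_c$ contains a cycle, and every shortest cycle of $D_c$ is clean.*

*Proof.* Part 1 follows from (3), since $\mu_x$ can be positive exactly when $\sigma_{L(x)}(c)$ and $\sigma_{R(x)}(c)$ are both positive.

For part 2, averaging lifts gives a lift $f$ that is positive on all of $D_c$. If $C\subseteq D_c$, then $f-\varepsilon\chi_C$ is a lift of $c-\varepsilon g(C)$ for small $\varepsilon>0$. Conversely, adding $\varepsilon\chi_C$ to a lift of $c-\varepsilon g(C)$ gives a lift of $c$ that is positive on $C$.

For part 3, the support of the nonzero circulation $f_c$ contains a cycle. Suppose that $C\subseteq D_c$ is not clean, and take $C_1,C_2$ from Lemma 3. Since $F_c$ is a face, it contains $g(C_1)$ and $g(C_2)$. By part 2, these shorter cycles lie in $D_c$. ∎

**Lemma 5.** *Let $c\in K^*$ be nonzero and integral, and let $C$ be a shortest cycle of $D_c$. Then*

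$$\lambda=\max\{\theta: c-\theta g(C)\in K^*\}$$

*is a positive integer.*

*Proof.* Put $g=g(C)$. The maximum exists because $K^*$ is closed and pointed and $0\neq g\in K^*$.

We first show that $c-g\in K^*$. Let $Y$ be the set of $x$ such that $C$ contains a jump of $x$ on which $f_c$ vanishes. Define $f$ by (3) with $\mu=\chi_Y$. We claim that $f\ge\chi_C$.

On jumps, the claim follows from the integrality of $f_c$ and the choice of $Y$. So consider a step $s_k$.

Suppose that $Y\cap X_k=\varnothing$. Then $f(s_k)=\sigma_k(c)$ is a nonnegative integer. It is positive if $s_k\in C$, because $C\subseteq D_c$.

Suppose that $Y\cap X_k\ne\varnothing$. By Lemma 4(1), $s_k\in D_c$, so $\sigma_k(c)\ge1$. By (D2), $s_k\notin C$. If $|Y\cap X_k|\ge2$, then (D2) shows that $C$ has a jump leaving $k-1$ and a jump entering $k$. By (D3), the part of $C$ from $k-1$ to $k$ has at least two arcs. Replacing this part by $s_k$ gives a shorter cycle in $D_c$, a contradiction. Therefore $|Y\cap X_k|=1$, and

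$$f(s_k)=\sigma_k(c)-1\ge0=\chi_C(s_k).$$

This proves the claim. So $f-\chi_C$ is a lift of $c-g$, and $\lambda\ge1$.

Now suppose that $\lambda$ is not an integer. The integral vector $c'=c-\lfloor\lambda\rfloor g\in K^*$ satisfies $g\in F_{c'}\subseteq F_c$. Hence $c'\neq0$, and by Lemma 4(2), $C$ is also a shortest cycle of $D_{c'}$. The first part of the proof gives $c'-g\in K^*$, contradicting the maximality of $\lambda$. ∎

**Proof of Theorem B.** Given an integral $c\in K^*$, run the following greedy procedure.

> While $c\neq0$: choose a shortest cycle $C$ of $D_c$, compute $\lambda$ as in Lemma 5, record $\lambda g(C)$, and replace $c$ by $c-\lambda g(C)$.

Each $g(C)$ is a facet normal by Lemma 4(3), and each $\lambda$ is a positive integer.

*Independence.* After a round, the new face $F_c$ does not contain $g(C)$, by the maximality of $\lambda$. Since $F_c=K^*\cap\operatorname{span}F_c$, its span does not contain $g(C)$ either. All vectors chosen later lie in this face. So the chosen vectors are linearly independent, and there are at most $n$ rounds.

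*Running time.* Lemma 4(1) gives $D_c$ in time $O(n)$. Breadth-first search from each node finds a shortest cycle in time $O(n^2)$. By (D2), at most two elements $x\in X_k$ have $g(C)_x\neq0$. So each concave piecewise linear function $\theta\mapsto\sigma_k(c-\theta g(C))$ has at most two breakpoints. By Lemma 2, $\lambda$ can then be found with $O(n^2)$ operations. The total is $O(n^3)$.

*Triangulation.* Order the facet normals by nondecreasing length of their clean cycles, breaking ties arbitrarily. For a nonzero face $F$ of $K^*$, let $g_F$ be the first facet normal in $F$. The *pulling triangulation* $T(F)$ is defined recursively. The zero face has the trivial triangulation. Otherwise, $T(F)$ consists of the cones $\tau$ and $\tau+\mathbb R_{\ge0}g_F$, where $\tau\in T(G)$ and $G$ ranges over the faces of $F$ that do not contain $g_F$. It is standard that $T(K^*)$ is a regular triangulation whose restriction to each face $F$ is $T(F)$ [5, §4.3].

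Run the greedy procedure, always choosing the clean cycle of $g_{F_c}$. By Lemma 4, this is a shortest cycle of $D_c$. By induction on $\dim F_c$, the chosen vectors generate a cone $\tau_c\in T(F_c)$. The input $c$ is a positive integer combination of them, so it lies in the relative interior of $\tau_c$.

Let $\tau$ be a maximal cone of $T(K^*)$. For every integral $c\in\tau$, the cone $\tau_c$ is a face of $\tau$. So the $n$ facet normals generating $\tau$ generate all its integer points with integer coefficients. Since $\tau$ is full-dimensional, they form a basis of $\mathbb Z^X$.

*Optimality.* The full-dimensional cone $K^*$ contains an integer point outside the finitely many proper subspaces spanned by facet normals. Such a point needs $n$ summands. ∎

**Corollary 6.** *The inequalities of Theorem A form the Schrijver system of $Q_P$. Every redundant cycle inequality is a positive integer combination of at most $n$ linearly independent irredundant cycle inequalities, each smaller than it.*

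*Proof.* The minimum of $c\cdot\rho$ over $Q_P$ is finite exactly when $c\in K^*$. All facet inequalities are tight at $\rho^*$. So for integral $c\in K^*$, the combination from Theorem B is an integral optimal dual solution, and the facet system is TDI. It is minimal because no facet can be omitted.

The cycle inequalities define $Q_P$ and have coefficients $0,\pm1$, so they include all the inequalities of Theorem A. Given a redundant inequality (1), apply Theorem B to write

$$c=\chi_B-\chi_A=\sum_i\lambda_ig_i$$

with positive integers $\lambda_i$. Let $(\gamma_i,A_i,B_i)$ be the data of the cycle inequality with normal $g_i$. Tightness at $\rho^*$ gives $\gamma=\sum_i\lambda_i\gamma_i$, so $\gamma_i\le\gamma$.

If $\gamma_i<\gamma$, the $i$th inequality is smaller. If $\gamma_i=\gamma$, then $c-g_i$ is a nonzero sum of normals $g_j$ with $\gamma_j=0$. A key-graph cycle without blue arcs has $A_j=\varnothing$, so $c-g_i\ge0$. Hence $A\subseteq A_i$ and $B_i\subseteq B$, and at least one inclusion is strict. Again the $i$th inequality is smaller. ∎

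## 5. Listing the Schrijver system

By Corollary 6, it suffices to list the clean cycles of $D$. As in Yen's algorithm [13], we deviate from an initial segment of a known solution and complete it by a shortest path.

The difficulty is that the completion must avoid conflicts, and finding a path that avoids forbidden pairs is NP-hard in general [6]. We delete some jumps so that shortest completions are automatically clean (Lemma 7). We then show that a suitable set of deletions can be read off from a single shorter clean cycle and one further arc (Lemma 8).

Read every cycle as a sequence of arcs starting at its smallest node. A *stem* is a clean path with at least one arc that starts at its smallest node. Let $W$ be a stem from $u$ to $v$. Let $D_W$ consist of the arcs $e$ such that

* (a) both ends of $e$ are at least $u$;
* (b) no arc of $W$ has the same tail as $e$, and none has the same head;
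* (c) $e$ forms no conflict with an arc of $W$.

The clean cycles with initial segment $W$ are exactly the cycles $WZ$, where $Z$ is a clean path from $v$ to $u$ in $D_W$.

Call a jump of $D_W$ *risky* if the step leaving its tail conflicts with a step of $W$. For any set $U$ of arcs, obtain $D_{W,U}$ from $D_W$ by deleting

* (i) every risky jump that is not in $U$;
* (ii) the mate of every risky jump that is in $U$.

**Lemma 7.** *For every $U$, every shortest path from $v$ to $u$ in $D_{W,U}$ is clean.*

*Proof.* Suppose such a path contains a conflict $\{e,e'\}$ of $x$, with $e$ before $e'$. By (D1), both arcs of the other conflict of $x$ satisfy (a) and (b). Let $h$ be the one from the tail of $e$ to the head of $e'$. It suffices to show that $h\in D_{W,U}$, since $h$ then shortens the path.

Suppose $e$ and $e'$ are steps. Both jumps of $x$ satisfy (b), so neither is in $W$. A jump conflicts only with its mate, so both satisfy (c). The steps leaving their tails are $e$ and $e'$, which satisfy (c). So neither jump is risky, and neither is deleted by (i) or (ii). Thus $h\in D_{W,U}$.

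Suppose $e$ and $e'$ are jumps. Then $h$ is the step leaving the tail of $e$. If $e$ were risky, then either (i) would delete $e$ or (ii) would delete $e'$. So $e$ is not risky, which means that $h$ satisfies (c). Rules (i) and (ii) delete no steps, so $h\in D_{W,U}$. ∎

**Lemma 8.** *Let $C=WZ$ be a clean cycle whose initial segment $W$ is a stem. Then $Z\subseteq D_{W,U}$, where either $U=\varnothing$, or $U=C'\cup\{e\}$ for some arc $e$ and some clean cycle $C'$ shorter than $C$.*

*Proof.* We know that $Z\subseteq D_W$. If $Z$ has no risky jump, take $U=\varnothing$.

Otherwise, let $e$ be the last risky jump on $Z$, and let $p$ be its tail. The step leaving $p$ and some step $s\in W$ form a conflict of some element $x$. Let $q$ be the head of $s$. By (D1), $x$ has a jump $h$ from $p$ to $q$. Since $s\in C$, property (D2) shows that neither jump of $x$ lies in $C$.

Let $C'$ follow $W$ from $q$ to $v$, then follow $Z$ from $v$ to $p$, and return to $q$ along $h$. Either of the first two parts may be empty.

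The cycle $C'$ is clean, since its only arc outside $C$ is $h$, and the mate of $h$ is not in $C$. It is shorter than $C$, since it omits both $s$ and $e$ and adds only $h$.

Put $U=C'\cup\{e\}$. By the choice of $e$, this set contains every risky jump of $Z$, so (i) deletes no arc of $Z$. Every jump in $U$ lies in the clean cycle $C$ or equals $h$. In both cases its mate is outside $C$, so (ii) deletes no arc of $Z$. ∎

**Proof of Theorem C.** Maintain a list of clean cycles, initially empty. The list determines two kinds of objects.

* A *candidate* is a stem or a clean cycle that is either a single arc, or a proper initial segment of a listed cycle followed by one arc.
* A *guide* is either the empty set, or a set $C'\cup\{e\}$ with $C'$ listed and $e$ an arc of $D$.

Process every pair consisting of a candidate $W$ and a guide $U$, including the pairs created as the list grows.

1. If $W$ is a cycle, add it to the list unless it is already there.
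2. If $W$ is a stem from $u$ to $v$, search for a shortest path $Z$ from $v$ to $u$ in $D_{W,U}$. If there is one, add $WZ$ to the list unless it is already there.

Whenever a cycle is added, output its inequality. Stop when all pairs have been processed.

*Correctness.* By Lemma 7, only clean cycles are listed. Suppose some clean cycle is missing at termination, and let $C$ be a shortest one. Let $W$ be the shortest nonempty initial segment of $C$ that is not an initial segment of any listed cycle. It exists because $C$ itself qualifies, and it is a candidate by minimality.

If $W=C$, step 1 would have listed $C$. So $W$ is a stem. All clean cycles shorter than $C$ are listed, so Lemma 8 provides a guide $U$ for which the search in step 2 succeeds. After the pair $(W,U)$ is processed, the list contains a cycle with initial segment $W$. This contradicts the choice of $W$.

*Running time.* A listed cycle contributes $O(n)$ guides. It also contributes $O(n)$ candidates, because the tail of the appended arc determines the initial segment. So while the list has at most $k$ members, there are $O((k+1)^2n^2)$ pairs. They are generated by looping over list indices and arcs.

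Each pair takes time $O(n)$. We check the candidate and build $D_{W,U}$ by scanning the arcs and conflicts, run breadth-first search, and look up the resulting vector $g(C)$ in a trie. Thus the $k$th inequality appears within time $O(k^2n^3)$, and the algorithm stops within time $O(N^2n^3)$. ∎

## 6. Examples

**The example of [11].** Take the elements $1,\dots,8$ with canonical intervals

$$[1,1],\ [2,2],\ [5,5],\ [5,5],\ [1,3],\ [3,4],\ [3,4],\ [4,5].$$

The clean cycles and their inequalities are as follows.

| Clean cycle | Inequality |
|---|---|
| $x^+$, for $x\in\{1,2,3,4\}$ | $0\le\rho_x$ |
| $s_6\,s_7\,x^+$, for $x\in\{6,7\}$ | $1\le\rho_x$ |
| $s_8\,s_9\,8^+$ | $1\le\rho_8$ |
| $s_2\,2^-\,s_5\,5^+$ | $2+\rho_2\le\rho_5$ |
| $s_2\,2^-\,x^-\,s_9\,8^+\,y^+\,5^+$, for $\{x,y\}=\{6,7\}$ | $3+\rho_2+\rho_x\le\rho_5+\rho_y+\rho_8$ |

These are the ten inequalities that [11] extracts from the key graph.

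**An exponential speed-up.** For $m\ge2$, take the $n=2m-1$ distinct intervals $p_i=[i,i]$ for $1\le i\le m$ and $y_i=[i,m]$ for $1\le i<m$.

The key graph contains the cycle $(y_1,p_1,\dots,p_m)$. For each $j$ with $1<j<m$, we may independently insert $y_j$ just before $p_j$, which removes $p_j$ from $A$. So there are at least $2^{m-2}$ distinct cycle inequalities, and the algorithm of [11] examines all of them.

In $D$, the only backward arcs are the jumps $y_i^+$, and they all leave node $2m-1$. So a cycle other than a loop consists of one $y_i^+$ and an increasing path from $2i-1$ to $2m-1$. It is clean exactly when it uses $p_j^-$ for all $i<j<m$. Together with the $m$ loops, this gives only $N=n$ facets. Theorem C lists them in time $O(n^5)$.

Theorem C gives incremental polynomial time. We leave open whether the Schrijver system can be listed with delay polynomial in $n$ alone.
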